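\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\CCal}{\mathcal{C}}
\newcommand{\OCal}{\mathcal{O}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\LARGE Orthogonalized Momentum Converges without\\[4pt] Smoothness When Its Update Map Is a Gradient}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
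\end{center}

\begin{abstract}
Muon steps along a scale-invariant function of its momentum. This function is the polar factor in most of the theory and a Newton-Schulz polynomial in practice. Which of the two converges on nonsmooth, nonconvex objectives? We show that the deciding property is whether the function is a \textit{gradient}. First, Muon with the exact polar factor finds a $(\delta,\epsilon)$-Goldstein stationary point of a nonconvex Lipschitz objective on $\br^{m\times n}$ with $O(mn\,\delta^{-1}\epsilon^{-3})$ stochastic gradients. The update rule is unchanged, and it suffices to perturb the step sizes and the initial state at random by a fixed small amount. With vanishing steps, all cluster points are almost surely stationary, without a chain rule or a Sard condition. These results hold for every norm, and a persistent orthogonalization error costs only the distance of the update from a gradient. The proof bounds the entropy that the iteration can produce. Second, we prove a converse. If an analytic update map is not a gradient, there is a coercive objective on which the method climbs to infinity, however close the momentum factor is to $1$. This covers every nonlinear Newton-Schulz iteration with Frobenius normalization when $m,n\geq3$, and the standard iterations even fail on a convex objective with bounded iterates. Subtracting one explicit multiple of the normalized momentum restores convergence for any fixed number of Newton-Schulz steps.
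\end{abstract}

\section{Introduction}
Several optimizers for neural networks first average the gradients and then discard the size of the average. For a matrix variable $W_t\in\br^{m\times n}$ and a stochastic gradient $G_t$, they take the form
\begin{equation*}
M_{t+1}=\beta_tM_t+(1-\beta_t)G_t,\qquad W_{t+1}=W_t-\eta_tP(M_{t+1}),
\end{equation*}
where the \emph{update map} $P$ is invariant under positive scaling. Signed momentum uses the entrywise sign~\citep{Bernstein18}. Exact Muon uses the polar factor $UV^\top$ of a compact SVD $M=U\Sigma V^\top$. Its implementations replace the polar factor by an odd polynomial in $M/\|M\|_F$, obtained from a few Newton-Schulz or PolarExpress steps~\citep{Jordan24,Amsel26}.

Training objectives are usually neither smooth nor convex. This leads to a basic question: \textit{which update maps give a convergent method on general Lipschitz objectives, and at what rate?} For fixed $\beta$, exact Muon can fail on convex Lipschitz functions~\citep{Parshakova26,Lai26}. \citet{Lai26} restore asymptotic convergence through the coupling $\beta_t=1-\tau\eta_t$ with $\eta_t\to0$. Their theorem assumes exact gradients, bounded iterates, a chain rule, a weak Sard condition, and an orthogonalization error that tends to zero. They leave open whether Muon itself has a finite-time guarantee, and what happens when the error persists.

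The known finite-time results for nonconvex Lipschitz objectives all smooth the update. Exact Muon acts as follow-the-leader over the operator-norm ball, which can have linear regret. For this reason, \citet{Jiang26} replace it by stabilized online learners. \citet{Li26} show that finitely many Newton-Schulz steps also give the required stability, provided the momentum is divided by a \emph{fixed constant} instead of its Frobenius norm. These works suggest that the discontinuity of the polar factor is the obstacle, and that a smooth approximation removes it.

We find that continuity is neither necessary nor sufficient. The discontinuous polar factor converges, and the smooth Newton-Schulz map with Frobenius normalization does not. To see why, let $K(M)=\ip{P(M)}{M}$ and consider the flow $\dot W=-P(M)$, $\dot M=\nabla f(W)-M$. Then
\begin{equation}\label{eq:flow-energy}
\tfrac{d}{ds}\bigl(f(W)+K(M)\bigr)=-K(M)+\ip{\nabla K(M)-P(M)}{\dot M}.
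\end{equation}
If $P\neq\nabla K$, a momentum that circulates quickly can draw energy from the last term, and we construct objectives that lock the method into such a motion. If $P=\nabla K$, the flow dissipates energy. The difficulty is then the discretization, whose error has the same order as the dissipation because $\nabla f$ and $P$ may both jump at every step. We control it by volume. Each iteration is a composition of two shears that shrinks volume in $(W,M)$ by exactly $\beta_t^{mn}$, whatever $f$ and $P$ are. Random step sizes can therefore produce only about $mn(1-\beta_t)$ entropy per step on average. This forces the law of $(W_t,M_{t+1})$ to be almost invariant under one step, and the discretization error averages out.

\paragraph{Contributions.} We give a necessary and sufficient condition for convergence without smoothness, together with a rate.
\begin{enumerate}
\item Exact Muon with slightly randomized steps and initialization finds a $(\delta,\epsilon)$-stationary point of a nonconvex Lipschitz objective in $O(mn\,\delta^{-1}\epsilon^{-3})$ stochastic gradient evaluations (Theorem~\ref{thm:rate}). To our knowledge, this is the first finite-time guarantee for the exact polar update on this class. It holds for every norm, and it allows a persistent error in $P$. With vanishing steps, we obtain almost sure convergence for arbitrary Lipschitz objectives (Theorem~\ref{thm:as}).
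\item Among analytic update maps, these guarantees hold if and only if $P$ is a gradient (Theorem~\ref{thm:climb} and Corollary~\ref{cor:iff}). Newton-Schulz with Frobenius normalization is not a gradient. Under the schedule of \citet{Lai26}, it can fail on a convex objective with bounded iterates (Theorem~\ref{thm:convex}), so their vanishing-error assumption cannot be dropped. An explicit correction makes any fixed Newton-Schulz polynomial convergent (Proposition~\ref{prop:maps}).
\end{enumerate}

\paragraph{Further related work.} Random step lengths are a standard device in nonsmooth nonconvex optimization~\citep{Zhang20,Cutkosky23,Zhang24}, and deterministic first-order methods face strong impossibility results there~\citep{Jordan23}. Our exponents $\delta^{-1}\epsilon^{-3}$ agree with the lower bounds of \citet{Cutkosky23} and \citet{Kornowski26}. Those bounds use dimensions that grow with $1/\epsilon$, and we do not claim that the factor $mn$ is optimal. The smoothed methods of \citet{Jiang26} and \citet{Li26} have dimension factors in terms of $\min\{m,n\}$.

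The energy $f+K$ comes from Hamiltonian descent~\citep{Maddison18}, and is used for Lion by \citet{Chen24} and for Muon by \citet{Lai26}. Volume contraction of momentum methods is familiar from conformally symplectic integration~\citep{Franca20}. Bounding a bias by mutual information is due to \citet{Russo16}, and comparing follow-the-leader with its one-step lookahead is the classical argument of \citet{Kalai05}. What is new here is to pay for this comparison with the volume contraction of the iteration.

Newton-Schulz with a fixed scale is known to be the gradient of a spectral potential~\citep{Li26,Peyre26}. With Frobenius normalization, it has been analyzed for smooth objectives~\citep{Peng26,Wang26}, and \citet{Do26} prove nonconvergence caused by minibatch noise at fixed momentum. Our counterexamples use exact gradients and allow $\beta_t\to1$. Cycles are also used as counterexamples by \citet{Goujaud23} for the heavy-ball method.

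\paragraph{Organization.} Section~\ref{sec:prelim} fixes the setting and defines conservative update maps. Section~\ref{sec:results} proves the convergence theorems and then their converse. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
We equip $\br^{m\times n}$ with the Frobenius inner product and set $d=mn$. We fix an arbitrary norm $\|\cdot\|$ with dual $\|\cdot\|_*$. For Muon, these are the operator and nuclear norms. The positive results use only the linear structure, so they also apply to a collection of layers with $d$ parameters in total.

\subsection{Objectives and stationarity}
Let $\partial f$ denote the Clarke subdifferential~\citep{Clarke90}. Following \citet{Goldstein77}, we call $W$ \emph{$(\delta,\epsilon)$-stationary} if $\|\nabla f(W)\|_\delta\leq\epsilon$, where
\begin{equation*}
\|\nabla f(W)\|_\delta:=\min\Bigl\{\|V\|_*:\ V\in\operatorname{conv}\textstyle\bigcup_{\|W'-W\|\leq\delta}\partial f(W')\Bigr\}.
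\end{equation*}
\begin{assumption}\label{ass:f}
The function $f$ is bounded below and $L$-Lipschitz with respect to $\|\cdot\|$. The oracle $g(W,\zeta)$ is jointly measurable. For Lebesgue-almost every $W$, it satisfies $\EE g(W,\zeta)=\nabla f(W)$ and $\EE\|g(W,\zeta)\|_*^2\leq L^2$.
\end{assumption}
Nothing is required on a null set. This accommodates backpropagation, since a conservative field equals the gradient almost everywhere~\citep[Theorem~1]{Bolte21}.

\subsection{The method and its update map}
Fix $\tau>0$, $a\in[0,\frac12]$, and a nonincreasing sequence $\{h_t\}\subseteq(0,\frac12]$ with $\lambda_t:=\sum_{s<t}h_s\to\infty$. We study
\begin{equation}\label{eq:method}
G_t=g(W_t,\zeta_t),\qquad M_{t+1}=(1-h_t)M_t+h_tG_t,\qquad W_{t+1}=W_t-\tau^{-1}h_t\xi_tP(M_{t+1}),
\end{equation}
where $\xi_t$ is uniform on $[1-a,1+a]$, and all $\xi_t,\zeta_t$ are independent of each other and of $(W_0,M_0)$. Thus $\beta_t=1-h_t$, and $a=0$ gives the coupling $\beta_t=1-\tau\eta_t$. For the positive results, we take $a>0$ and perturb the initial state. Given $\bar W$, $\bar M$ with $\|\bar M\|_*\leq L$, and $\nu\in(0,1]$, we draw independently
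\begin{equation}\label{eq:init}
W_0\sim\operatorname{Unif}\{W:\|W-\bar W\|\leq\nu/\tau\},\qquad M_0\sim\operatorname{Unif}\{M:\|M-\bar M\|_*\leq\nu L\}.
\end{equation}

\begin{definition}\label{def:cons}
A Borel map $P$ is \emph{$\kappa$-conservative with constant $\Lambda\geq1$} if there are convex, positively homogeneous functions $K_1,K_2$ and Borel selections $P_i(M)\in\partial K_i(M)$ such that, for all $M$,
\begin{equation*}
K_1(M)-K_2(M)\geq\|M\|_*,\qquad\|P(M)-P_1(M)+P_2(M)\|\leq\kappa,
\end{equation*}
and $P(M),P_1(M),P_2(M)$ have norm at most $\Lambda$. When $\kappa=0$, we call $P$ \emph{conservative}.
\end{definition}
Multiplying $P$ by a positive constant only changes $\tau$, so the first inequality is a normalization. We will use that $\ip{P_i(M)}{M'}\leq K_i(M')$, with equality for $M'=M$.

We call $P$ \emph{regular} if it is real analytic away from the origin, $P(0)=0$, and $P(\lambda M)=P(M)$ and $\ip{P(M)}{M}>0$ for all $\lambda>0$ and $M\neq0$. The main example is the following. Let $p$ be an odd polynomial that is positive on $(0,1]$, and write $X=M/\|M\|_F=U\operatorname{Diag}(x_i)V^\top$. With $\psi(x)=\int_0^xp$, we define
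\begin{equation*}
P_p(M):=U\operatorname{Diag}(p(x_i))V^\top,\qquad\CCal(X):=\sum_i\bigl(x_ip(x_i)-\psi(x_i)\bigr),\qquad\widehat P_p(M):=P_p(M)-\CCal(X)X.
\end{equation*}
The map $P_p$ is Newton-Schulz with Frobenius normalization, and $\widehat P_p$ is its correction.

\begin{proposition}\label{prop:maps}
Let $d\geq2$.
\begin{enumerate}
\item[(i)] Every Borel selection of $\partial\|\cdot\|_*$ is conservative with $\Lambda=1$. This includes the polar factor and the sign.
\item[(ii)] A regular map is a gradient away from the origin if and only if $P'(M)^\top M\equiv0$. In that case, a positive multiple of it is conservative.
\item[(iii)] The map $\widehat P_p$ is regular and is a gradient. The map $P_p$ is not a gradient if $m,n\geq3$ and $p$ is nonlinear, or if $m,n\geq2$ and $p'(0)\neq p'(1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), take $K_1=\|\cdot\|_*$ and $K_2=0$.

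For (ii), the function $K(M)=\ip{P(M)}{M}$ satisfies $\nabla K=P+P'(M)^\top M$, which proves one direction. Scale invariance gives $P'(M)M=0$. If $P$ is a gradient, then $P'(M)$ is symmetric, so $P'(M)^\top M=0$ and $P=\nabla K$. The Hessian of $K$ then annihilates $M$ and has size $O(1/\|M\|_F)$. Hence, for large $C$, the function $K_1=K+C\|\cdot\|_F$ is convex along segments that avoid the origin, and therefore convex. We take $K_2=C\|\cdot\|_F$ and rescale so that $K\geq\|\cdot\|_*$.

For (iii), the polynomial $\Psi(X)=\sum_i\psi(x_i)$ has gradient $U\operatorname{Diag}(p(x_i))V^\top$. By the chain rule, the positive function $\widehat K(M)=\|M\|_F\Psi(X)$ has gradient $\widehat P_p$. Differentiating $\ip{P_p(M)}{M}=\widehat K(M)+\|M\|_F\CCal(X)$ gives
\begin{equation}\label{eq:defect}
P_p'(M)^\top M=\|M\|_F\nabla_M[\CCal(X)].
\end{equation}
So $P_p$ is a gradient exactly when $\CCal$ is constant on the unit sphere. As a function of $y_i=x_i^2$ on the simplex, $\CCal$ has partial derivatives $p'(\sqrt{y_i})/2$. If it is constant, these coincide at every point of the simplex. This forces $p'(0)=p'(1)$ when there are at least two singular values, and it forces $p'$ to be constant when there are at least three.
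\end{proof}

It follows that a multiple of $P_p$ is $\kappa$-conservative, with $\kappa$ proportional to $\max|\CCal|$. For example, consider the operator norm, let $p\leq1$ be nondecreasing on $[0,1]$, and suppose $\gamma:=\min\{m,n\}\int_0^1(1-p)<1$. Then $0\leq\CCal\leq\gamma$ and $\widehat K\geq(1-\gamma)\|\cdot\|_*$, so we can take $\kappa=\gamma/(1-\gamma)$.

\subsection{Entropy}
The entropy $\Ent(\rho)=-\int\rho\log\rho$ is finite for a bounded density with a finite first moment, and it is subadditive over marginals. We use three standard facts~\citep{Cover06,Tsybakov09}.
\begin{enumerate}
\item[(E1)] For a mixture $\bar\rho=\EE\rho^\zeta$, we have $\Ent(\bar\rho)-\EE\Ent(\rho^\zeta)=\EE\KL(\rho^\zeta\|\bar\rho)$. This is also the divergence of the joint law of $\zeta$ and the sample from the product of their marginals.
\item[(E2)] For densities $\rho,\rho'$, we have $\|\rho-\rho'\|_{L^1}^2\leq2\KL(\rho\|\rho')$ and $\int(\sqrt\rho-\sqrt{\rho'})^2\leq\KL(\rho\|\rho')$. By Cauchy-Schwarz, the second bound gives $|\EE_\rho\varphi-\EE_{\rho'}\varphi|^2\leq2(\EE_\rho\varphi^2+\EE_{\rho'}\varphi^2)\KL(\rho\|\rho')$.
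\item[(E3)] If $\EE\|Y-y\|\leq R$ for some norm on $\br^d$, the entropy of $Y$ is at most $d+\log\operatorname{vol}\{\|\cdot\|\leq R\}$. This follows by comparison with the density proportional to $\exp(-d\|\cdot-y\|/R)$.
\end{enumerate}

\section{Main Results}\label{sec:results}
We first prove that conservative update maps converge. We then show that regular maps which are not gradients fail, and we give a convex counterexample for Newton-Schulz.

\subsection{Convergence for conservative update maps}
Throughout this subsection, Assumption~\ref{ass:f} holds, $P$ is $\kappa$-conservative with constant $\Lambda$, and the iterates follow Eq.~\eqref{eq:method} and~\eqref{eq:init} with $a>0$. We write $\Delta=f(\bar W)-\inf f$ and $\ell=4+\log(\Lambda/\nu^2)$.

\begin{theorem}\label{thm:rate}
Let $\delta>0$, $\tau=4\Lambda/\delta$ and $h_t\equiv h$. There is an absolute constant $C$ such that, for all $T\geq1$,
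\begin{equation}\label{eq:rate}
\frac1T\sum_{t<T}\EE\|\nabla f(W_t)\|_\delta\leq6\kappa L+C\Lambda\left(\frac{\Delta/\delta+L}{hT}+\frac La\sqrt{d\Bigl(h+\frac\ell T\Bigr)}\right).
\end{equation}
In particular, consider exact Muon and $\epsilon\in(0,L]$, and let $1-\beta$ be a small absolute multiple of $a^2\epsilon^2/(mnL^2)$. Then a uniformly chosen iterate satisfies $\EE\|\nabla f(W_t)\|_\delta\leq\epsilon$ after
\begin{equation*}
T=O\left(\frac{mnL^2}{a^2}\left(\frac{\Delta+L\delta}{\delta\epsilon^3}+\frac{\log(1/\nu)}{\epsilon^2}\right)\right)
\end{equation*}
stochastic gradient evaluations.
\end{theorem}
The initial perturbation $\nu$ can thus be exponentially small in $L/\epsilon$ at no cost in the rate. For fixed $\beta$, the bound for exact Muon tends to $O(a^{-1}L\sqrt{mn(1-\beta)})$ as $T\to\infty$, which quantifies how the fixed-momentum obstruction disappears as $\beta\to1$.

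\begin{theorem}\label{thm:as}
Suppose that $\kappa=0$ and $\sum_th_t^{3/2}<\infty$. Then $\sup_t\EE f(W_t)<\infty$. Almost surely, $M_t\to0$ and $\|\nabla f(W_t)\|_\delta\to0$ for every $\delta>0$, and every cluster point $W$ of $\{W_t\}$ satisfies $0\in\partial f(W)$.
\end{theorem}

Both theorems rest on the next lemma. It says that, when tested against any bounded function of $M_{t+1}$, the gradient already contained in $M_{t+1}$ can be exchanged for the gradient anywhere along the next step. We write $W_t(s):=W_t-s\tau^{-1}h_tP(M_{t+1})$, so that $W_{t+1}=W_t(\xi_t)$.

\begin{lemma}\label{lem:exchange}
For all $t$ and $s$, the matrix $W_t(s)$ has a density. There are numbers $\sigma_t\geq0$ with
\begin{equation}\label{eq:budget}
\sum_{t<T}\sigma_t\leq d(3\lambda_T+\ell)\qquad\text{for all }T,
\end{equation}
such that, for every Borel map $\Phi$ with $\|\Phi\|\leq1$ and every $s\in[0,1+a]$,
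\begin{equation}\label{eq:exchange}
\bigl|\EE\ip{\nabla f(W_t(s))-G_t}{\Phi(M_{t+1})}\bigr|\leq e_t:=12La^{-1}\sqrt{\sigma_t}.
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1:} We compute the entropy produced by one iteration. Suppose that $(W_t,M_t)$ has a bounded density $\rho_t$, as it does for $t=0$. For fixed $\zeta$, the bijection $(W,M)\mapsto(W,\beta_tM+h_tg(W,\zeta))$ multiplies Lebesgue measure by $\beta_t^d$, by Fubini's theorem. It maps $\rho_t$ to a bounded density $\rho^\zeta$ with $\Ent(\rho^\zeta)=\Ent(\rho_t)+d\log\beta_t$. The pair $(W_t,M_{t+1})$ has density $\tilde\rho=\EE\rho^{\zeta_t}$.

Similarly, the maps $(W,M)\mapsto(W-s\tau^{-1}h_tP(M),M)$ preserve Lebesgue measure and form a group in $s$. Let $\tilde\rho^s$ be the image of $\tilde\rho$, which is the density of $(W_t(s),M_{t+1})$. Then $\Ent(\tilde\rho^s)=\Ent(\tilde\rho)$, and $\rho_{t+1}=\EE\tilde\rho^{\xi_t}$ is again bounded. All first moments are finite, so (E1) gives
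\begin{align*}
I_t&:=\EE\KL(\rho^{\zeta_t}\|\tilde\rho)=\Ent(\tilde\rho)-\Ent(\rho_t)+d\log(1/\beta_t),\\
J_t&:=\EE\KL(\tilde\rho^{\xi_t}\|\rho_{t+1})=\Ent(\rho_{t+1})-\Ent(\tilde\rho).
\end{align*}
We set $\sigma_t=I_t+J_t$. Since $\log(1/\beta_t)\leq2h_t$, we have $\sum_{t<T}\sigma_t\leq\Ent(\rho_T)-\Ent(\rho_0)+2d\lambda_T$. Moreover, $\|W_T-\bar W\|\leq2\Lambda(1+\lambda_T)/\tau$ and $\EE\|M_T\|_*\leq2L$. Applying (E3) to both marginals and using Eq.~\eqref{eq:init}, we obtain
\begin{equation*}
\Ent(\rho_T)-\Ent(\rho_0)\leq d\Bigl(2+\log\tfrac{2\Lambda(1+\lambda_T)}{\nu}+\log\tfrac2\nu\Bigr)\leq d(\lambda_T+\ell).
\end{equation*}
This proves Eq.~\eqref{eq:budget}.

\textbf{Step 2:} We remove the gradient noise. Let $\varphi(\zeta,W,M)=\ip{g(W,\zeta)}{\Phi(M)}$. Under the joint law of $\zeta_t$ and $(W_t,M_{t+1})$, its mean is $\EE\ip{G_t}{\Phi(M_{t+1})}$. Under the product of the two marginals, its mean is $\EE\ip{\nabla f(W_t)}{\Phi(M_{t+1})}$. Under either law, $\zeta$ is independent of $W$, so the second moment is at most $L^2$. By (E1) and (E2), the two means differ by at most $2L\sqrt{I_t}$.

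\textbf{Step 3:} We move along the step. Let $u(s)=\|\tilde\rho^s-\tilde\rho\|_{L^1}$ and $v(x)=\|\tilde\rho^x-\rho_{t+1}\|_{L^1}$. By the group property, $u$ is subadditive, and $u(s)=\|\tilde\rho^{x+s}-\tilde\rho^x\|_{L^1}\leq v(x+s)+v(x)$ for every $x$. For $s\in[0,a]$, averaging over $x\in[1-a,1]$ and using (E2) gives
\begin{equation*}
u(s)\leq\frac2a\int_{1-a}^{1+a}v(x)\,dx=4\,\EE v(\xi_t)\leq4\sqrt{2J_t}.
\end{equation*}
Any $s\in[0,1+a]$ is a sum of at most $2/a$ such increments, so $u(s)\leq8a^{-1}\sqrt{2J_t}$. The function $\ip{\nabla f(W)}{\Phi(M)}$ is bounded by $L$, so its means under $\tilde\rho^s$ and $\tilde\rho$ differ by at most $Lu(s)$. Together with Step 2 and $2\leq a^{-1}$, the left side of Eq.~\eqref{eq:exchange} is at most $La^{-1}(\sqrt{I_t}+8\sqrt{2J_t})\leq e_t$.
\end{proof}

The exchange lemma yields a discrete form of Eq.~\eqref{eq:flow-energy}.
\begin{lemma}\label{lem:energy}
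For every $T\geq1$, we have
\begin{equation}\label{eq:energy}
\tau\bigl(\EE f(W_T)-\inf f\bigr)+\sum_{t<T}h_t\EE\|M_t\|_*\leq\tau\Delta+6\Lambda L+\kappa L\lambda_T+2\Lambda\sum_{t<T}h_te_t.
\end{equation}
\end{lemma}
\begin{proof}
By Rademacher's and Fubini's theorems, almost surely $f$ is differentiable at $W_t(s)$ for almost every $s$. We integrate the Lipschitz function $s\mapsto f(W_t(s))$ from $0$ to $\xi_t$, and use Eq.~\eqref{eq:exchange} together with $\int_0^{1+a}\bp(\xi_t>s)\,ds=1$. This gives
\begin{equation}\label{eq:potential}
\begin{aligned}
\tau\EE[f(W_{t+1})-f(W_t)]&=-h_t\int_0^{1+a}\bp(\xi_t>s)\,\EE\ip{\nabla f(W_t(s))}{P(M_{t+1})}\,ds\\
&\leq-h_t\EE\ip{G_t}{P(M_{t+1})}+\Lambda h_te_t.
\end{aligned}
\end{equation}
Next, let $K=K_1-K_2$. The subgradient inequalities give
\begin{align*}
K_1(M_{t+1})&=\ip{P_1(M_{t+1})}{M_{t+1}}\leq\beta_tK_1(M_t)+h_t\ip{G_t}{P_1(M_{t+1})},\\
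K_2(M_{t+1})&\geq\ip{P_2(M_t)}{M_{t+1}}=\beta_tK_2(M_t)+h_t\ip{G_t}{P_2(M_t)}.
\end{align*}
Set $b_t=\EE\ip{G_t}{P_2(M_t)}=\EE\ip{\nabla f(W_t)}{P_2(M_t)}$, so that $|b_t|\leq\Lambda L$. Averaging Eq.~\eqref{eq:exchange} over $s=\xi_t$ shows that $\EE\ip{G_t}{P_2(M_{t+1})}\leq b_{t+1}+\Lambda e_t$. We subtract the two inequalities above and use $\|P_1-P_2-P\|\leq\kappa$ to get
\begin{equation}\label{eq:kinetic}
\EE K(M_{t+1})-\beta_t\EE K(M_t)\leq h_t\bigl(\EE\ip{G_t}{P(M_{t+1})}+\kappa L+b_{t+1}-b_t+\Lambda e_t\bigr).
\end{equation}
We add Eq.~\eqref{eq:potential} and~\eqref{eq:kinetic} and sum over $t<T$. The inner products cancel. Since $h_t$ is nonincreasing, summation by parts gives $\sum_{t<T}h_t(b_{t+1}-b_t)\leq2h_0\Lambda L\leq\Lambda L$. The claim follows from $K\geq\|\cdot\|_*$, $\EE K(M_0)\leq4\Lambda L$ and $\tau\EE f(W_0)\leq\tau f(\bar W)+L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
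Let $N=\lceil1/h\rceil\leq2/h$. If $T<N$, then $hT<1$, and Eq.~\eqref{eq:rate} follows from $\|\nabla f\|_\delta\leq L$. So let $T\geq N$. For $t\leq s<t+N$, we have $\|W_s-W_t\|\leq\frac32\Lambda hN/\tau\leq\delta$. The momentum recursion gives
\begin{equation*}
\frac1N\sum_{s=t}^{t+N-1}G_s=\frac1N\sum_{s=t}^{t+N-1}M_s+\frac{M_{t+N}-M_t}{hN}.
\end{equation*}
By John's theorem, there is a Euclidean norm with $|\cdot|\leq\|\cdot\|_*\leq\sqrt d\,|\cdot|$. The martingale differences $G_s-\nabla f(W_s)$ are orthogonal in this norm and have second moment at most $L^2$. Hence their average over the window has expected dual norm at most $L\sqrt{d/N}\leq L\sqrt{dh}$. Therefore,
\begin{equation*}
\EE\|\nabla f(W_t)\|_\delta\leq\frac1N\sum_{s=t}^{t+N-1}\EE\|M_s\|_*+\EE\|M_{t+N}\|_*+\EE\|M_t\|_*+L\sqrt{dh}.
\end{equation*}
The average of the right side over $t<T$ is at most $\frac3T\sum_{s<2T}\EE\|M_s\|_*+L\sqrt{dh}$. By Lemma~\ref{lem:energy}, Cauchy-Schwarz and Eq.~\eqref{eq:budget},
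\begin{equation*}
\sum_{s<2T}\EE\|M_s\|_*\leq\frac{\tau\Delta+6\Lambda L}{h}+2T\kappa L+\frac{24\Lambda L}{a}\sqrt{2Td(6hT+\ell)}.
\end{equation*}
This proves Eq.~\eqref{eq:rate}. For exact Muon, $\kappa=0$ and $\Lambda=1$, and the stated $h$ and $T$ make each term at most a small multiple of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Since $\sqrt{h_t}$ is nonincreasing, Eq.~\eqref{eq:budget} and summation by parts give $\sum_t\sqrt{h_t}\,\sigma_t\leq d(\ell+3\sum_th_t^{3/2})<\infty$. By Cauchy-Schwarz,
\begin{equation*}
\sum_th_t\sqrt{\sigma_t}\leq\Bigl(\sum_th_t^{3/2}\Bigr)^{1/2}\Bigl(\sum_t\sqrt{h_t}\,\sigma_t\Bigr)^{1/2}<\infty.
\end{equation*}
Lemma~\ref{lem:energy} then shows that $\sup_t\EE f(W_t)<\infty$ and that $\sum_th_t\|M_t\|_*<\infty$ almost surely. The series $\sum_th_t(G_t-\nabla f(W_t))$ is a martingale bounded in $L^2$, so it also converges almost surely. On this event,
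\begin{equation}\label{eq:window}
\sup_{u>t}\Bigl\|M_u-M_t-\sum_{s=t}^{u-1}h_s\nabla f(W_s)\Bigr\|_*\to0\qquad\text{as }t\to\infty.
\end{equation}
Fix $\gamma>0$. If $t$ is large and $\|M_t\|_*\geq3\gamma$, then $\|M_u\|_*\geq\gamma$ whenever $0\leq\lambda_u-\lambda_t\leq\gamma/L$. This gives $\sum_{u\geq t}h_u\|M_u\|_*\geq\gamma^2/L$, which is impossible for large $t$. Hence $M_t\to0$.

Given $\delta>0$, let $u$ be the first index with $\lambda_u-\lambda_t\geq\tau\delta/(2\Lambda)$. The points $W_t,\ldots,W_{u-1}$ lie within $\delta$ of $W_t$. By Eq.~\eqref{eq:window}, the weighted average of their gradients tends to $0$, so $\|\nabla f(W_t)\|_\delta\to0$. Every cluster point $W$ therefore has $\|\nabla f(W)\|_{2\delta}=0$ for all $\delta>0$. Since $\partial f$ is upper semicontinuous with compact convex values, $0\in\partial f(W)$.
\end{proof}

\subsection{Nonconvergence for update maps that are not gradients}
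In this subsection, the gradients are exact. The first result shows that the term $\kappa L$ in Eq.~\eqref{eq:rate} reflects a real error floor.

\begin{theorem}\label{thm:climb}
Let $d\geq3$, and let $P$ be a regular map that is not a gradient. There are constants $\epsilon_*,h_*,a_*,c,C>0$, depending only on $P$ and the norm, with the following property. For all $\tau,\delta>0$, there are a smooth, coercive, $1$-Lipschitz function $f$ and a nonempty open set of initial pairs, on which $\|M_0\|_*\leq1$ and $f(W_0)-\inf f\leq C(\delta+1/\tau)$. From each such pair, for every schedule with $h_0\leq h_*$ and every $T\leq\infty$, the iterates of Eq.~\eqref{eq:method} satisfy
\begin{equation*}
\|\nabla f(W_t)\|_\delta\geq\epsilon_*\quad\text{and}\quad f(W_t)\geq f(W_0)+(c\lambda_t-C)/\tau\qquad\text{for all }t\leq T
\end{equation*}
with probability at least $1-C\sum_{t<T}e^{-c/h_t}$. If $a\leq a_*$, they satisfy these bounds surely.
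\end{theorem}
The open set contains pairs with $M_0=\nabla f(W_0)$. It also contains the support of Eq.~\eqref{eq:init} for a suitable center and a constant $\nu$. Combining this with Proposition~\ref{prop:maps} gives the characterization.

\begin{corollary}\label{cor:iff}
Let $d\geq3$, $a\in(0,\frac12]$, and let $P$ be regular. If $P$ is a gradient, then after rescaling it satisfies Eq.~\eqref{eq:rate} with $\kappa=0$ and the conclusions of Theorem~\ref{thm:as}, for every objective in Assumption~\ref{ass:f}. Otherwise, both statements fail.
\end{corollary}
Indeed, for the failure of Eq.~\eqref{eq:rate}, take $T=\lceil h^{-2}\rceil$ and let $h\to0$. For the failure of Theorem~\ref{thm:as}, take a schedule with $C\sum_te^{-c/h_t}<1$. In particular, when $m,n\geq3$, the corrected map $\widehat P_p$ converges for every admissible $p$, while $P_p$ fails for every nonlinear one. For Newton-Schulz, the failure needs neither nonconvexity nor unbounded iterates.

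\begin{theorem}\label{thm:convex}
Let $m,n\geq2$, and let $p$ be an odd polynomial that is positive on $(0,1]$ with $p'(0)\neq p'(1)$. For every $\tau>0$, there are a convex Lipschitz function $f$ that attains its minimum, a nonempty open set of initial pairs, and $h_*>0$ with the following property. For $P=P_p$, $a=0$ and every schedule with $h_0\leq h_*$, the iterates from this set satisfy
\begin{equation*}
\inf_{t\geq0}f(W_t)>\min f.
\end{equation*}
If $\sum_th_t^2<\infty$, the iterates are also bounded.
\end{theorem}
The hypothesis holds for any positive number of classical Newton-Schulz steps, where $p'(1)=0<p'(0)$. It also holds for the five-step iteration of \citet{Jordan24}, where $p'(0)\approx485$ and $p'(1)\approx-1.03$. There is no conflict with the smooth theory, because the curvature of our examples grows with $\tau$.

Both proofs take place in a plane $\Pi\subseteq\br^{m\times n}$. Fix an orthonormal basis of $\Pi$. Let $\pi:\br^{m\times n}\to\br^2$ give the coordinates of the orthogonal projection, and let $\pi^*$ be its adjoint. We write $e(\theta)=(\cos\theta,\sin\theta)$, denote rotation through a right angle by $\perp$, and define
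\begin{equation*}
Q(\theta)=\pi P(\pi^*e(\theta)),\qquad q=\ip Qe>0,\qquad\chi=\ip{Q'}{e},\qquad D=\ip{Q^\perp}{Q'}.
\end{equation*}
Here $\chi$ measures the failure of $P$ to be a gradient on $\Pi$, and $D$ measures how the direction $Q$ turns. For $f(W)=\phi(\pi W)$ and $\tau=1$, the limiting flow is
\begin{equation}\label{eq:ode}
\dot w=-Q(\arg\mu),\qquad\dot\mu=\nabla\phi(w)-\mu.
\end{equation}

We prescribe the motion first and choose $\phi$ afterwards. Let $\bar\mu(s)=r(s)e(\theta(s))$ be smooth and $\Theta$-periodic with $r>0$. Let $\bar w$ solve $\dot{\bar w}=-Q(\theta)$, and set $b=\bar w(\Theta)-\bar w(0)$. This motion solves Eq.~\eqref{eq:ode} if $\nabla\phi(\bar w)=F:=\bar\mu+\dot{\bar\mu}$. Integrating by parts, the change of $\phi$ over one period is then
\begin{equation}\label{eq:work}
\Gamma:=\int_0^\Theta\ip{F}{\dot{\bar w}}\,ds=\int_0^\Theta r\,(\chi\dot\theta-q)\,ds.
\end{equation}
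We assume that either $\bar w$ is a simple closed curve and $\Gamma=0$, or $\bar w$ is a graph over a line. In the second case, we regard $w$ modulo $\mathbb Zb$, so that the motion is periodic. In both cases, for a parameter $\Omega>0$, we define $\phi$ on a tubular neighborhood of the curve by
\begin{equation}\label{eq:phi}
\phi\Bigl(\bar w(s)+u\tfrac{Q^\perp}{|Q|^2}\Bigr)=\int_0^s\ip{F}{\dot{\bar w}}+u\tfrac{\ip{F}{Q^\perp}}{|Q|^2}+\tfrac12H(s)u^2,\qquad H=\Omega^2\frac{rD}{q}.
\end{equation}
Then $\phi(w+b)=\phi(w)+\Gamma$. On the curve, $\nabla\phi=F$ and $\nabla^2\phi=S_0+HQ^\perp(Q^\perp)^\top$, where $S_0$ does not depend on $\Omega$. The next lemma shows that the stiff term makes the motion attracting.

\begin{lemma}\label{lem:stable}
Suppose that $D(\theta(s))\neq0$ for all $s$ and that $\int_0^\Theta(\chi/q)\dot\theta\,ds=0$. Then, for all large $\Omega$, the periodic orbit $\OCal$ traced by $(\bar w,\bar\mu)$ is exponentially stable: the flow of Eq.~\eqref{eq:ode} satisfies $\dist(y(s),\OCal)\leq Ce^{-cs}\dist(y(0),\OCal)$ for $y(0)$ near $\OCal$.
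\end{lemma}
\begin{proof}
It suffices to show that three Floquet multipliers lie strictly inside the unit circle, since the Poincar\'e map is then a contraction in a suitable norm~\citep[Chapter~IX]{Hartman02}.

\textbf{Step 1:} We reduce the variational equation
\begin{equation*}
\dot x=-Q'\ip{e^\perp}{z}/r,\qquad\dot z=\bigl(S_0+HQ^\perp(Q^\perp)^\top\bigr)x-z.
\end{equation*}
It has the periodic solution $(-Q,\dot{\bar\mu})$. We introduce the coordinates
\begin{equation*}
u_0=\ip ex/q,\quad u_1=\ip{Q^\perp}{x},\quad u_2=\ip{e^\perp}{\tilde z}/r,\quad u_3=\ip{Q}{\tilde z},\qquad\text{where }\tilde z=z+u_0\dot{\bar\mu}.
\end{equation*}
This is an invertible periodic change of variables because $q>0$, and it does not involve $H$. The periodic solution has coordinates $(-1,0,0,0)$. Hence $(u_1,u_2,u_3)$ obeys a closed system, whose coefficients we may compute at an instant where $u_0=0$. At such an instant, $x=u_1e^\perp/q$ and $\dot x=-Q'u_2$. So $\dot u_0$ is a combination of $u_1$ and $u_2$ only, and
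\begin{equation*}
\dot{\tilde z}=Hu_1Q^\perp-\tilde z+S_0x+\dot u_0\dot{\bar\mu}.
\end{equation*}
Using $\ip{e^\perp}{Q^\perp}=q$ and $\ip{Q}{Q^\perp}=0$, we find periodic functions $A_{ij}$, independent of $\Omega$, such that
\begin{align*}
\dot u_1&=A_{11}u_1-Du_2,\\
\dot u_2&=(\Omega^2D+A_{21})u_1+A_{22}u_2+A_{23}u_3,\\
\dot u_3&=A_{31}u_1+A_{32}u_2+A_{33}u_3.
\end{align*}
When $u_1=u_2=0$, we have $\tilde z=u_3e/q$ and $\dot u_3=\dot\theta\ip{Q'}{\tilde z}-u_3$. Thus $A_{33}=\chi\dot\theta/q-1$, and $\int_0^\Theta A_{33}=-\Theta$. The original four-dimensional system has trace $-2$, and its trivial multiplier is $1$. Liouville's formula therefore gives $\int_0^\Theta(A_{11}+A_{22}+A_{33})=-2\Theta$, so $\int_0^\Theta(A_{11}+A_{22})=-\Theta$.

\textbf{Step 2:} We average over the fast rotation. In the variables $(\Omega u_1,u_2,u_3)$, the only unbounded terms generate a rotation of the first two coordinates through the angle $\Omega\int_0^sD$. We pass to the frame that rotates with it. The coefficient matrix is then bounded uniformly in $\Omega$. Since $D$ does not vanish, the Riemann-Lebesgue lemma shows that it converges weakly, as $\Omega\to\infty$, to
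\begin{equation*}
\operatorname{Diag}\bigl(\tfrac12(A_{11}+A_{22}),\ \tfrac12(A_{11}+A_{22}),\ A_{33}\bigr).
\end{equation*}
The fundamental matrices are equicontinuous, so they converge uniformly to that of the limiting system. The monodromy matrix is therefore a rotation times $\operatorname{Diag}(e^{-\Theta/2},e^{-\Theta/2},e^{-\Theta})+o(1)$. Its Euclidean operator norm is less than $1$ for large $\Omega$.
\end{proof}

We next transfer stability from the flow to the iteration. Suppose that $\phi$ has been extended to $\br^2$. We write $y_t=(\pi W_t,\pi M_t)$, and let $M_t^\circ$ be the component of $M_t$ orthogonal to $\Pi$.

\begin{lemma}\label{lem:track}
Let $\OCal$ be exponentially stable, and let $U$ be a neighborhood of $\OCal$. For every small $\vartheta>0$, there are $a_*,c,C>0$ with the following property. Run Eq.~\eqref{eq:method} with $\tau=1$ on $\phi(\pi W)+\ip ZW$, where $\pi Z=0$. Suppose that $h_0$, $\|Z\|_F$, $\|M_0^\circ\|_F$ and $\dist(y_0,\OCal)$ are at most $\vartheta$. Then $\|M_t^\circ\|_F\leq\vartheta$ for all $t$. Moreover, $y_t\in U$ for all $t\leq T$ with probability at least $1-C\sum_{t<T}e^{-c/h_t}$, and surely if $a\leq a_*$.
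\end{lemma}
\begin{proof}
The first claim holds because $M_t^\circ$ is a convex combination of $M_0^\circ$ and $Z$. Shrink $U$ so that the vector field $V$ of Eq.~\eqref{eq:ode} is smooth near its closure. While $y_t\in U$, we have
\begin{equation*}
y_{t+1}=y_t+h_t\bigl(V(y_t)+O(h_t+\|M_{t+1}^\circ\|_F)+z_t\bigr),\qquad z_t=\bigl((1-\xi_t)\pi P(M_{t+1}),0\bigr).
\end{equation*}
The $z_t$ are martingale differences of size $O(a)$. Choose a multiple $S$ of $\Theta$ such that, near $\OCal$, the flow at least halves the distance to $\OCal$ in any time $s\geq S$. Let $t_0=0$, and let $t_{k+1}$ be the first index with $\lambda_{t_{k+1}}-\lambda_{t_k}\geq S$. We define $d_k=\dist(y_{t_k},\OCal)$ and
\begin{equation*}
\vartheta_k=h_{t_k}+\max_{t_k\leq t\leq t_{k+1}}\Bigl(\|M_t^\circ\|_F+\Bigl|\sum_{s=t_k}^{t-1}h_sz_s\Bigr|\Bigr).
\end{equation*}
By the discrete Gr\"onwall inequality, on the block $[t_k,t_{k+1}]$ and up to the first exit from $U$, the iterates stay within $O(\vartheta_k)$ of the flow started at $y_{t_k}$. Hence they stay within $O(d_k+\vartheta_k)$ of $\OCal$, and
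\begin{equation}\label{eq:contract}
d_{k+1}\leq\tfrac12d_k+O(\vartheta_k).
\end{equation}
The implied constants do not depend on $\vartheta$. As long as every $\vartheta_k\leq3\vartheta$, induction keeps the iterates within $O(\vartheta)$ of $\OCal$, so there is no exit when $\vartheta$ is small. The event $\vartheta_k>3\vartheta$ requires a partial sum of $h_sz_s$ to exceed $\vartheta$. This is impossible if $a$ is small. In general, $\sum h_s^2\leq(S+1)h_{t_k}$ on the block, so the maximal Azuma inequality bounds its probability by $4e^{-c/h_{t_k}}$. A union bound over the blocks finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:climb}]
\textbf{Step 1:} We construct a climbing orbit. By Proposition~\ref{prop:maps}(ii), $\ip{M}{P'(M)M'}\neq0$ for some $M$ and $M'$, which we may take orthonormal because $P'(M)M=0$. Let $\Pi$ be their span, so that $\chi\not\equiv0$. We also have $D\not\equiv0$. Otherwise the direction of $Q$ would be constant, contradicting $q>0$ at antipodal points. By analyticity, both $\chi$ and $D$ are nonzero at some angle $\theta_*$. Let $e_*=e(\theta_*)$, and choose $\alpha>0$ so that $\chi$, $D$ and $\ip{Q}{e_*}$ keep their signs for $|\theta-\theta_*|\leq\alpha$. We set
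\begin{equation*}
\theta=\theta_*+\alpha\sin\varphi,\qquad r=2+\operatorname{sgn}(\chi(\theta_*))\cos\varphi,\qquad\varphi=\omega s-\sin\omega s,\qquad\Theta=2\pi/\omega.
\end{equation*}
The integral over a period of any function of $\theta$ times $\dot\theta$ vanishes. So the hypotheses of Lemma~\ref{lem:stable} hold, and Eq.~\eqref{eq:work} gives
\begin{equation*}
\Gamma=\alpha\int_0^{2\pi}|\chi(\theta)|\cos^2\varphi\,d\varphi-O(1/\omega).
\end{equation*}
We fix $\omega$ with $\Gamma>0$. The curve $\bar w$ is a graph over the line spanned by $e_*$, and we fix $\Omega$ so that the orbit is exponentially stable. The function $\phi(w)-\Gamma\ip bw/|b|^2$ is $b$-periodic. Multiplying it by a periodic cutoff extends $\phi$ to a smooth Lipschitz function on $\br^2$, unchanged near the curve.

\textbf{Step 2:} We add a direction that rules out stationarity. Since $d\geq3$, we can choose $Z\neq0$ with $\pi Z=0$. Let $f_1(W)=\phi(\pi W)+\ip ZW$. Every gradient of $f_1$ has inner product $\|Z\|_F^2$ with $Z$, so every convex combination of gradients has dual norm at least $\|Z\|_F^2/\|Z\|$.

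Take $\tau=1$, and let the initial pair range over a small ball around $(\pi^*\bar w(0),\pi^*\bar\mu(0)+Z)$. The center satisfies $M_0=\nabla f_1(W_0)$ because $\dot{\bar\mu}(0)=0$. Choose $U$ and $\vartheta$ in Lemma~\ref{lem:track} so small that, on the event of that lemma, $\ip{\pi P(M_{t+1})}{e_*}$ is bounded below by a positive constant. Since $\xi_t\geq\frac12$, the quantity $-\ip{\pi W_t}{e_*}$ then grows at least linearly in $\lambda_t$. Near the curve, $\phi(w)$ differs by a bounded amount from a positive multiple of $-\ip{w}{e_*}$, because $\Gamma>0$. Also, $\|W_t\|_F=O(1+\lambda_t)$. Thus, for $Z$ small enough,
\begin{equation*}
f_1(W_t)\geq c\lambda_t-C.
\end{equation*}

\textbf{Step 3:} We make the objective coercive and rescale. Let $\delta'=\tau\delta$ and $f_2(W)=c'(1+\|W\|_F^2)^{1/2}-C'(1+\delta')$. For $c'$ small and $C'$ large, both independent of $\delta'$, we have $f_1\geq f_2+1$ within distance $\delta'+1$ of every iterate above. Let $\varsigma$ be smooth and convex, with $\varsigma(x)=0$ for $x\leq-1$ and $\varsigma(x)=x$ for $x\geq1$. Then $f_3=f_2+\varsigma(f_1-f_2)$ is smooth and coercive, and $f_3\geq-C'(1+\delta')$. It equals $f_1$ on all those balls, so it generates the same iterates. Let $L_0$ bound both its Lipschitz constant and $\|M_0\|_*$, uniformly in $\delta'$. With parameter $\tau$, the function $f(W)=f_3(\tau W)/(\tau L_0)$ generates the iterates $(W_t/\tau,M_t/L_0)$, by scale invariance of $P$. It has all the stated properties, with $\epsilon_*=\|Z\|_F^2/(L_0\|Z\|)$.
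\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
By rescaling as above, we may assume $\tau=1$.

\textbf{Step 1:} We choose the plane. For $\varepsilon\in[0,\frac12)$, let $\Pi$ have the orthonormal basis
\begin{equation*}
\frac1{\sqrt2}\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&\sqrt{1/2+\varepsilon}\\-\sqrt{1/2-\varepsilon}&0\end{pmatrix},
\end{equation*}
padded with zeros. The $2\times2$ block of $X_\theta=\pi^*e(\theta)$ has determinant $\frac12\cos^2\theta+\sqrt{1/4-\varepsilon^2}\sin^2\theta$. Its squared singular values are therefore $\frac12\pm v(\theta)$, where $v$ is even, has period $\pi$, and ranges over $[0,\varepsilon]$. Hence $q$ is even, and by Eq.~\eqref{eq:defect}, $\chi=\frac{d}{d\theta}\CCal(X_\theta)$ is odd with period $\pi$. Moreover, $\CCal$ is a polynomial in $v$ whose derivative at $v=\frac12$ equals $\frac12(p'(1)-p'(0))\neq0$. So $\chi\not\equiv0$ for every $\varepsilon>0$. At $\varepsilon=0$, the block is a multiple of a rotation, and $Q=q_0e$ with $q_0=\sqrt2\,p(1/\sqrt2)>0$. Thus, as $\varepsilon\to0$, we have $Q\to q_0e$, $\chi\to0$ and $D\to q_0^2$, together with all derivatives.

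\textbf{Step 2:} We construct a closed orbit. Let
\begin{equation*}
\theta=\omega s,\qquad r=1+\chi(\theta),\qquad\omega=\int_0^{2\pi}q\,d\theta\Big/\int_0^{2\pi}\chi^2\,d\theta.
\end{equation*}
By parity, $\chi$, $\chi q$ and $\chi/q$ all have mean zero. So $\Gamma=0$ by Eq.~\eqref{eq:work}, and the hypotheses of Lemma~\ref{lem:stable} hold for small $\varepsilon$. Since $P_p$ is odd, $Q$ has mean zero, and we can write $\bar w=\gamma(\theta)/\omega$ with $\gamma'=-Q$ and $\gamma$ periodic of mean zero. We also write $F=\omega\widetilde F(\theta)$, where $\widetilde F=(re)'+re/\omega$. As $\varepsilon\to0$, we have $\omega\to\infty$, and so $\gamma\to q_0e^\perp$ and $\widetilde F\to e^\perp$ with all derivatives. In particular, $\bar w$ is a simple closed curve for small $\varepsilon$.

\textbf{Step 3:} We make $\phi$ convex. For the points of the curve with angles $\theta$ and $\theta'$, the gap between $\phi$ at the second and the tangent plane at the first is
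\begin{equation*}
R(\theta,\theta')=\int_\theta^{\theta'}\ip{\widetilde F(x)-\widetilde F(\theta)}{\gamma'(x)}\,dx.
\end{equation*}
Both $R$ and $\partial_{\theta'}R$ vanish on the diagonal, and $R\to q_0(1-\cos(\theta'-\theta))$ in $C^2$ on $|\theta'-\theta|\leq\pi$. We can therefore fix $\varepsilon>0$ so that $R>0$ for distinct points and $\partial^2_{\theta'}R>0$ on the diagonal. The latter means that $\ip{S_0Q}{Q}>0$. Since $D>0$, the coefficient $H$ tends uniformly to $+\infty$ with $\Omega$. We fix $\Omega$ so that the orbit is exponentially stable and $\nabla^2\phi\succ0$ on the curve.

On a sufficiently thin closed tube $\mathcal T$ around the curve, $\phi$ lies above all its tangent planes. For nearby pairs of points this follows from $\nabla^2\phi\succ0$, and for the other pairs from $R>0$ and continuity. Hence
\begin{equation*}
\bar\phi(w)=\max_{w'\in\mathcal T}\bigl\{\phi(w')+\ip{\nabla\phi(w')}{w-w'}\bigr\}
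\end{equation*}
is convex and Lipschitz, and it equals $\phi$ on $\mathcal T$. For $\varepsilon$ small, the slopes $F$ contain the origin in the interior of their convex hull, so $\bar\phi$ is coercive on $\br^2$. Its gradient does not vanish on the curve, so $\bar\phi-\min\bar\phi$ is bounded below by a positive constant near the curve. Lemma~\ref{lem:track} with $Z=0$ and $a=0$ proves the first claim for $f(W)=\bar\phi(\pi W)$.

\textbf{Step 4:} We prove boundedness, including in the directions orthogonal to $\Pi$. In the notation of Lemma~\ref{lem:track}, we have $\vartheta_k\leq h_{t_k}+e^{-kS}\|M_0^\circ\|_F$. Since $h_t$ is nonincreasing, $\sum_kh_{t_k}\leq h_0+S^{-1}\sum_th_t^2<\infty$. By Eq.~\eqref{eq:contract}, it follows that $\sum_k(d_k+\vartheta_k)<\infty$. Up to an error $O(d_k+\vartheta_k)$, the displacement $W_{t_{k+1}}-W_{t_k}$ equals the integral of $-P_p(\pi^*\bar\mu)$ over an interval of length $S$. This integral is zero, because $S$ is a multiple of $\Theta$, $\bar\mu(s+\Theta/2)=-\bar\mu(s)$ and $P_p$ is odd. The displacements are thus summable, and $\{W_t\}$ is bounded.
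\end{proof}

The failures survive two common implementation details. Nesterov's lookahead changes the argument of $P$ by $O(h_t)$ near the orbit. A normalization by $\|M\|_F+\sigma$ changes $P$ there by an arbitrarily small amount once $f$ is multiplied by a large constant. Both are small perturbations in Lemma~\ref{lem:track}, so the iterates still follow the orbit.

\section{Conclusion}\label{sec:conclusion}
On Lipschitz objectives, a momentum method with a regular update map converges exactly when that map is a gradient. The polar factor is the gradient of the nuclear norm, and its discontinuity does no harm once the steps and the initial state are slightly random. Exact Muon then has a finite-time guarantee for nonconvex stochastic problems. Newton-Schulz with Frobenius normalization is smooth but is not a gradient, and it has an error floor that remains as $\beta\to1$. The relevant measure of an orthogonalization error is thus its distance from a gradient, and subtracting $\CCal(X)X$ removes that distance.

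Some questions are left open. We do not know whether exact Muon needs the factor $mn$, or whether $\min\{m,n\}$ suffices. Our positive results do not cover Nesterov's lookahead, for which the iteration is no longer a composition of shears. The lower bound $\epsilon_*$ on the error floor is not matched quantitatively with $\kappa$. Finally, the counterexamples are worst-case constructions started from an open set of states, and we have not tested whether the correction $\widehat P_p$ matters in training.

\end{document}
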